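\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\op}[1]{\lVert#1\rVert_{\rm op}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\title{A Short Spectral Analysis of Operator Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

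\begin{document}

\maketitle

\begin{abstract}
Kwok, Lau and Ramachandran proved that the gradient flow for operator scaling converges linearly on an $\eps$-nearly doubly balanced tuple of $m\times n$ matrices whose spectral gap $\lambda$ satisfies $\lambda^2\ge C\eps\log m$. We give a short, elementary proof of their theorem. The main simplification is that we never estimate the spectral gap of the evolving operator. Instead, we conjugate its error matrices back to time zero, which keeps them traceless and cannot decrease their Frobenius norms.

The proof needs only the weaker assumption $\lambda\ge C\eps\log m$. The accompanying bounds on the condition number and the capacity follow under the same assumption.
\end{abstract}

\section{Introduction}

An \emph{operator} is a nonzero tuple $\A=(A_1,\ldots,A_k)$ of real $m\times n$ matrices, where $m\le n$. Writing $^*$ for the transpose, we associate with it a linear map, the adjoint of that map, and a \emph{size}:
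\[
\Phi(Y)=\sum_{i}A_iYA_i^*,\qquad \Phi^*(X)=\sum_iA_i^*XA_i,\qquad s=\sum_i\norm{A_i}_F^2 .
\]
Its imbalance is recorded by the \emph{error matrices}
\[
E=sI_m-m\Phi(I_n)\qquad\text{and}\qquad F=sI_n-n\Phi^*(I_m),
\]
which are symmetric and traceless. The operator is \emph{$\eps$-nearly doubly balanced} if $\op E\le\eps s$ and $\op F\le\eps s$, and it is \emph{doubly balanced} if both error matrices vanish.

\begin{definition}[Operator Scaling Problem]
A scaling of $\A$ is an operator $L\A R:=(LA_1R,\ldots,LA_kR)$ with $L$ and $R$ invertible. The problem is to find a doubly balanced scaling of $\A$ when one exists.
\end{definition}

Matrix scaling is the case in which every $A_i$ has a single nonzero entry.

\subsection{Previous Work}

The problem is due to Gurvits~\cite{Gur}. Worst-case guarantees are known for alternating normalization~\cite{GGOW} and for a second order method~\cite{AGLOW}. Kwok, Lau, Lee and Ramachandran~\cite{KLLR} used a continuous algorithm to solve the Paulsen problem. Kwok, Lau and Ramachandran~\cite{KLR} then proved that this algorithm converges linearly on nearly balanced inputs with a spectral gap. Their theorem is the subject of this paper.

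The theorem has been applied to Tyler's M-estimator~\cite{FM} and the matrix normal model~\cite{FORW}, and it is the starting point of recent work on clique decompositions~\cite{Tran-clique}. There are also analyses under other assumptions. Franks and Moitra~\cite{FM} bound the scaling by geodesic convexity when $\eps$ is of order at most $1/\sqrt m$. Ramachandran~\cite{Ram} studies the flow under strong convexity and under pseudorandomness. Lau and Ramachandran~\cite{LR} remove the logarithm for frames with a stronger expansion property. He~\cite{He} gives spectral bounds for Sinkhorn's algorithm on nonnegative matrices.

\subsection{Gradient Flow}

The continuous algorithm is the differential equation
\begin{equation}\label{e:flow}
\frac{d}{dt}A_i=EA_i+A_iF\qquad(1\le i\le k),
\end{equation}
where $E$ and $F$ are the error matrices of the current operator. Up to a constant factor, this is the gradient flow of the \emph{$\ell_2$-error}
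\[
\Delta=\frac1m\norm E_F^2+\frac1n\norm F_F^2 .
\]
A superscript $(t)$ indicates the value at time $t$, so the input is $\A^{(0)}$.

\subsection{Contributions}

We give a simpler proof of the main theorem of~\cite{KLR}, and the proof yields a stronger statement. It uses no result from the scaling literature. The only outside tools are Ky Fan's inequality for two singular values and textbook facts about differential equations.

\subsubsection*{Spectral Condition}

\begin{definition}[Spectral Gap~\cite{KLR}]
For $0<\lambda\le1$, an operator $\A$ has a $\lambda$-spectral gap if the second singular value of $M_\A=\sum_iA_i\otimes A_i$ satisfies
\[
\sigma_2(M_\A)\le(1-\lambda)\frac{s}{\sqrt{mn}} .
\]
\end{definition}

The matrix $M_\A$ represents $\Phi$ in the standard bases. Its singular values are therefore those of $\Phi$, acting on \emph{all} real $n\times n$ matrices with the Frobenius norm.

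\subsubsection*{Linear Convergence}

\begin{theorem}[Linear Convergence]\label{t:main}
Let $\A^{(0)}$ be $\eps$-nearly doubly balanced with a $\lambda$-spectral gap, where
\[
\lambda\ge150\,\eps\ln(2m).
\]
Then the flow~\eqref{e:flow} satisfies
\[
\Delta^{(t)}\le\Delta^{(0)}e^{-2\lambda s^{(0)}t}\qquad\text{for all }t\ge0 .
\]
For $0<\eta\le 1$, the operator $\A^{(t)}$ is an $\eta$-nearly doubly balanced scaling of $\A^{(0)}$ whenever $t\ge\ln(m/\eta)/(\lambda s^{(0)})$. As $t\to\infty$, it converges to a doubly balanced scaling of $\A^{(0)}$.
\end{theorem}

Theorem~1.5 of~\cite{KLR} assumes $\lambda^2\ge C\eps\log m$ and gives the rate $\lambda s^{(0)}$. Its time bound $O(\lambda^{-1}\log(m/\eta))$ corresponds to the normalization $s^{(0)}=1$. Since $\lambda\ge\lambda^2$, that theorem follows from ours with $C=300$.\footnote{Here $m\ge2$ and the logarithm is natural. For $m=1$ we set $\sigma_2=0$, and the $\log m$ of~\cite{KLR} has to be read as a positive constant, because the single matrix $(1\;\;0)$ has no doubly balanced scaling.}

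\subsubsection*{Condition Number and Operator Capacity}

The flow produces scaling matrices with $\A^{(t)}=L^{(t)}\A^{(0)}R^{(t)}$; see Lemma~\ref{l:scaling}. Define
\[
\kappa(L)=\op L\op{L^{-1}}\qquad\text{and}\qquad
\capa(\A)=\inf_{X\succ0}\frac{m\det(\Phi(X))^{1/m}}{\det(X)^{1/n}} .
\]
Theorems~1.7 and~1.8 of~\cite{KLR} also extend to the weaker assumption.

\begin{corollary}[Condition Number]\label{c:condition}
In the setting of Theorem~\ref{t:main}, for $0\le t\le\infty$,
\[
\kappa(L^{(t)})\,\kappa(R^{(t)})\le\exp\Big(\frac{36\eps\ln(2m)}{\lambda}\Big)=1+O\Big(\frac{\eps\ln(2m)}{\lambda}\Big).
\]
\end{corollary}

\begin{corollary}[Capacity]\label{c:capacity}
In the setting of Theorem~\ref{t:main},
\[
\Big(1-\frac{2\eps^2}{\lambda}\Big)s^{(0)}\le\capa(\A^{(0)})\le s^{(0)}.
\]
\end{corollary}

\subsection{Techniques}

\subsubsection{Comparison with Earlier Proofs}

The proof in~\cite{KLR} shows that the spectral gap survives along the flow. It uses product integration to show that $L$ is close to the identity, and a separate argument to control $R$. It then applies a perturbation bound to the singular values of $M_\A$. The resulting loss in the gap is additive, of order $\eps\log m/\lambda$, and this is why $\lambda^2$ appears in the assumption. Later treatments of operators and frames~\cite{FM,LR} also use additive perturbation bounds.

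We replace this step by Lemma~\ref{l:conjugation}, a short argument valid for all invertible $L$ and $R$. Its loss is multiplicative, so Gr\"onwall's inequality gives enough control of $L$ and $R$. Three other steps also become simpler.
\begin{enumerate}
\item The analysis of approximate top singular vectors in~\cite[Section~3.3]{KLR} is replaced by one use of Ky Fan's inequality, at time zero only.
\item The maximum principle for $E$ and $F$ in~\cite[Section~3.2]{KLR}, proved there by an envelope theorem and a case analysis, is replaced by the triangle inequality. The same estimate gives the time bound $\log(m/\eta)$. The decay of $\Delta$ alone would give only $\log(n/\eta)$.
\item The continuity argument in~\cite[Section~3.6]{KLR} follows the size and two singular values. Ours follows one increasing scalar.
\end{enumerate}

Several ingredients come from earlier work. The formulas for the derivatives of $s$ and $\Delta$ are from~\cite{KLLR}, as is the deduction of a capacity bound from linear convergence. From~\cite{KLR} we take the split into quadratic and cross terms, the use of a continuity argument, and the idea of cutting an integral at time about $\log m/\lambda$.

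The closest precedent for Lemma~\ref{l:conjugation} is in Ramachandran's thesis~\cite{Ram}. For matrix scaling, where everything commutes, the thesis compares quadratic forms entry by entry with a multiplicative loss and obtains an assumption linear in the gap. It also points out that strong convexity is not robust in this sense under noncommutative scalings.\footnote{These two attributions to~\cite{Ram} are from memory. No proof below depends on them.} We avoid that obstruction by allowing nonsymmetric test matrices; see Remark~\ref{r:symmetric}. The conjugation identity itself is the standard equivariance of an infinitesimal group action. Conjugation at the cost of a condition number is also combined with quantum expansion, for a different purpose, in~\cite{Tran-comm}.

\subsubsection{Outline of the Proof}

The $\ell_2$-error decreases at rate $4\sum_i\norm{EA_i+A_iF}_F^2$. At time zero, the spectral gap bounds this quadratic form from below on all pairs of traceless matrices. Conjugation carries the bound to time $t$, losing a factor of at most $e^{2H(t)}$, where $H(t)$ is the integral of $\op E+\op F$ over $[0,t]$. So $\Delta$ decays exponentially while $H\le1/8$. During this period $\op E+\op F$ is $O(\eps\min\{1,\sqrt m\,e^{-\lambda t}\})$. The integral of this bound is $O(\eps\ln(2m)/\lambda)$, so $H$ never reaches $1/8$.

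\subsection{Organization}

Section~\ref{s:prelim} derives the basic identities of the flow. Section~\ref{s:analysis} proves the theorem and then the two corollaries.

\section{Preliminaries}\label{s:prelim}

\subsection{Norms and Singular Values}

Matrices carry the inner product $\inner XY=\tr(X^*Y)$. Tuples carry $\inner\A\B=\sum_i\inner{A_i}{B_i}$ and the corresponding norm, so $s=\norm\A^2$. Matrices multiply tuples componentwise, and $\norm{L\A R}\le\op L\op R\norm\A$. For a $d\times d$ matrix $X$ we write
\[
|X|:=\norm X_F/\sqrt d,\qquad\text{so that}\qquad |X|\le\op X\le\sqrt d\,|X|\quad\text{and}\quad\Delta=|E|^2+|F|^2 .
\]

\begin{fact}[Ky Fan; see {\cite[Theorem~3.4.1]{HJ}}]\label{f:fan}
Let $M$ be a linear map between Euclidean spaces. If $v_1,v_2$ are orthonormal in its domain and $u_1,u_2$ are orthonormal in its codomain, then
\[
\inner{u_1}{Mv_1}+\inner{u_2}{Mv_2}\le\sigma_1(M)+\sigma_2(M).
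\]
\end{fact}

\subsection{Identities for the Flow}

Primes denote time derivatives, so the flow is $\A'=E\A+\A F$. Throughout we use
\[
a=\op E,\qquad b=\op F,\qquad h=a+b,\qquad H(t)=\int_0^th .
\]
Note that $\Delta\le a^2+b^2\le h^2$ and $a\le\sqrt{m\Delta}$.

\begin{lemma}\label{l:derivatives}
The flow exists for all $t\ge0$. It satisfies $s'=-2\Delta$ and $\Delta'=-4\norm{E\A+\A F}^2$, and
\begin{equation}\label{e:EF}
E'+2sE=2E^2-2\Delta I_m-2m\Phi(F),\qquad F'+2sF=2F^2-2\Delta I_n-2n\Phi^*(E).
\end{equation}
\end{lemma}

\begin{proof}
Since $m\Phi(I_n)=sI_m-E$ and $\tr E=0$, we have $\inner{\A}{E\A}=\inner E{\Phi(I_n)}=-|E|^2$. Likewise $\inner\A{\A F}=-|F|^2$. Hence $s'=2\inner\A{\A'}=-2\Delta$. The solution of the polynomial equation~\eqref{e:flow} therefore stays bounded, and so it exists for all $t\ge0$.

Differentiating the definition of $E$ gives
\[
E'=s'I_m-m\sum_i\big(A_i'A_i^*+A_i(A_i')^*\big)=-2\Delta I_m-2E(sI_m-E)-2m\Phi(F).
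\]
This is the first identity in~\eqref{e:EF}, and the second is symmetric. Pairing the middle expression with $2E/m$ gives $(|E|^2)'=-4\inner{E\A}{\A'}$. Likewise $(|F|^2)'=-4\inner{\A F}{\A'}$, and the sum of the two is $\Delta'=-4\norm{\A'}^2$.
\end{proof}

\begin{lemma}\label{l:scaling}
Let $L$ and $R$ solve $L'=EL$ and $R'=RF$, starting from the identity matrices. Then $\A^{(t)}=L^{(t)}\A^{(0)}R^{(t)}$ and $\det L^{(t)}=\det R^{(t)}=1$. Moreover,
\[
\op{(L^{(t)})^{\pm1}}\le\exp\int_0^ta\qquad\text{and}\qquad\op{(R^{(t)})^{\pm1}}\le\exp\int_0^tb .
\]
\end{lemma}

\begin{proof}
Both $\A$ and $L\A^{(0)}R$ solve the linear equation $\B'=E\B+\B F$ with the same initial value, so they agree. The determinants are constant because $E$ and $F$ are traceless. The norm bounds are Gr\"onwall's inequality, applied to the equations for $L$ and $R$ and to $(L^{-1})'=-L^{-1}E$ and $(R^{-1})'=-FR^{-1}$.
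\end{proof}

\section{Spectral Analysis by Conjugation}\label{s:analysis}

The first two lemmas below are pure linear algebra, and together they lower bound $-\Delta'$. The third controls $a$ and $b$. We combine them in Section~\ref{ss:convergence}.

\subsection{Lower Bounding the Quadratic Form}

\begin{lemma}\label{l:gap}
Let $\A$ have size one, be $\eps$-nearly doubly balanced, and have a $\lambda$-spectral gap. Then for all traceless $X\in\R^{m\times m}$ and $Y\in\R^{n\times n}$, symmetric or not,
\[
\norm{X\A+\A Y}^2\ge(\lambda-2\eps)\big(|X|^2+|Y|^2\big).
\]
\end{lemma}

\begin{proof}
For arbitrary $X$ and $Y$,
\[
\norm{X\A}^2=\inner{X^*X}{\Phi(I_n)},\qquad\norm{\A Y}^2=\inner{YY^*}{\Phi^*(I_m)},\qquad\inner{X\A}{\A Y}=\inner X{\Phi(Y)} .
\]
By near balance, $\norm{X\A}^2$ lies between $(1-\eps)|X|^2$ and $(1+\eps)|X|^2$, and the same holds for $\norm{\A Y}^2$ with $|Y|^2$. Cauchy--Schwarz then gives $\inner X{\Phi(Y)}\le(1+\eps)|X||Y|$, which says that $\sqrt{mn}\,\sigma_1(\Phi)\le1+\eps$.

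Now let $X$ and $Y$ be traceless and nonzero. Apply Fact~\ref{f:fan} to $\Phi$ and the orthogonal pairs $(I_m,-X)$ and $(I_n,Y)$, after normalizing them. Since $\inner{I_m}{\Phi(I_n)}=s=1$, we get
\[
1-\frac{\inner X{\Phi(Y)}}{|X||Y|}\le\sqrt{mn}\,\big(\sigma_1(\Phi)+\sigma_2(\Phi)\big)\le2+\eps-\lambda .
\]
Thus $2\inner{X\A}{\A Y}\ge-(1+\eps-\lambda)(|X|^2+|Y|^2)$, which is also true if $X$ or $Y$ is zero. Adding $\norm{X\A}^2+\norm{\A Y}^2\ge(1-\eps)(|X|^2+|Y|^2)$ completes the proof.
\end{proof}

\subsection{Transferring the Bound to a Scaling}

\begin{lemma}\label{l:conjugation}
Let $\A$ be as in Lemma~\ref{l:gap} with $\lambda\ge2\eps$, and let $\B=L\A R$ be any scaling of it. Then for all symmetric traceless $P\in\R^{m\times m}$ and $Q\in\R^{n\times n}$,
\[
\norm{P\B+\B Q}^2\ge\frac{\lambda-2\eps}{\op{L^{-1}}^2\op{R^{-1}}^2}\big(|P|^2+|Q|^2\big).
\]
\end{lemma}

\begin{proof}
The matrices $X=L^{-1}PL$ and $Y=RQR^{-1}$ are traceless, and
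\begin{equation}\label{e:conjugation}
X\A+\A Y=L^{-1}(P\B+\B Q)R^{-1}.
\end{equation}
By Cauchy--Schwarz and the symmetry of $P$,
\[
\norm X_F^2\ge\inner{X^*}X=\tr(X^2)=\tr(P^2)=\norm P_F^2 .
\]
Likewise $\norm Y_F\ge\norm Q_F$. Now take norms in~\eqref{e:conjugation} and apply Lemma~\ref{l:gap}.
\end{proof}

\begin{remark}\label{r:symmetric}
A lower bound on symmetric matrices alone would not transfer in this way. Take $A_j=v_je_j^*$ for $j=1,2$, where $v_1,v_2$ is a basis of $\R^2$ and $e_1,e_2$ is the standard basis. Then $X\A+\A Y=0$ exactly when $Y$ is diagonal and $Xv_j=-Y_{jj}v_j$ for both $j$. A nonzero symmetric traceless solution exists if and only if $v_1\perp v_2$, and this property can be created by a left scaling.
\end{remark}

\subsection{Upper Bounding the Error Matrices}

The functions $a$ and $b$ are norms of smooth matrix functions, so they are locally Lipschitz. Inequalities for their derivatives are meant almost everywhere, and they can be integrated as usual.

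\begin{lemma}\label{l:errors}
Along the flow,
\[
a'\le2s(b-a)+4h^2\qquad\text{and}\qquad b'\le2s(a-b)+4h^2 .
\]
Consequently $h^{(t)}\le h^{(0)}e^{8H(t)}$.
\end{lemma}

\begin{proof}
The map $\Phi$ preserves the semidefinite order and $-bI_n\preceq F\preceq bI_n$. Hence $\op{m\Phi(F)}\le b\op{m\Phi(I_n)}\le b(s+a)$, and~\eqref{e:EF} gives
\[
\op{E'+2sE}\le2a^2+2\Delta+2b(s+a)=2sb+2ah+2\Delta\le2sb+4h^2 .
\]
The bound on $a'$ follows by applying the triangle inequality to
\[
E^{(t+\delta)}=(1-2s\delta)E+\delta(E'+2sE)+o(\delta)\qquad(\delta\downarrow0),
\]
where the right side is evaluated at time $t$. The bound on $b'$ is symmetric. Their sum is $h'\le8h^2$, so $he^{-8H}$ is nonincreasing.
\end{proof}

\subsection{Linear Convergence for All Time}\label{ss:convergence}

\begin{proposition}\label{p:bootstrap}
Assume the hypotheses of Theorem~\ref{t:main} and $s^{(0)}=1$. Let $w(t)=\eps\sqrt{2m}\,e^{-\lambda t}$. Then at all times $t\ge0$,
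\begin{equation}\label{e:three}
-\Delta'\ge2\lambda\Delta,\qquad h\le10w,\qquad s\ge\frac34,\qquad H\le\frac{18\eps\ln(2m)}{\lambda}<\frac18 .
\end{equation}
\end{proposition}

\begin{proof}
The hypothesis gives $\eps\le\lambda/100\le1/100$. We prove~\eqref{e:three} on every interval $[0,T]$ with $H(T)\le1/8$. This suffices: $H$ is continuous and $H(0)=0$, and the last inequality in~\eqref{e:three} then rules out any $T$ with $H(T)=1/8$.

\medskip\noindent\emph{Decay of $\Delta$ and $a$.}
On $[0,T]$, Lemma~\ref{l:scaling} gives $\op{L^{-1}}^2\op{R^{-1}}^2\le e^{2H}\le e^{1/4}\le4/3$. Since $\A^{(0)}=L^{-1}\A R^{-1}$ and $s$ is nonincreasing, we have $3/4\le s\le1$. Lemma~\ref{l:conjugation}, applied to the scaling $\A=L\A^{(0)}R$, gives
\[
-\Delta'=4\norm{E\A+\A F}^2\ge3(\lambda-2\eps)\Delta\ge2\lambda\Delta .
\]
As $\Delta^{(0)}\le2\eps^2$, it follows that $a\le\sqrt{m\Delta}\le w$.

\medskip\noindent\emph{Decay of $b$.}
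By Lemma~\ref{l:errors}, $h\le2\eps e^{8H}\le6\eps$, and so $4h^2\le h/4$. The same lemma now gives
\[
b'\le2a-\tfrac32b+\tfrac14(a+b)\le\tfrac94w-\tfrac54b .
\]
Since $-w'=\lambda w\le w$, this implies $(b-9w)'\le-\tfrac54(b-9w)$. Thus $e^{5t/4}(b-9w)$ is nonincreasing. It is nonpositive at time zero, so $b\le9w$ and $h\le10w$.

\medskip\noindent\emph{The integral.}
Let $\tau=\ln(2m)/(2\lambda)$, so that $w(\tau)=\eps$. Use $h\le6\eps$ before time $\tau$ and $h\le10w$ afterwards. Then
\[
H(T)\le6\eps\tau+10\int_\tau^\infty w=\frac{\eps\,(3\ln(2m)+10)}{\lambda}\le\frac{18\eps\ln(2m)}{\lambda}\le\frac{18}{150}<\frac18 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\A^{(t)}$ solves~\eqref{e:flow}, then so does $c\,\A^{(c^2t)}$ for every $c>0$, and the new input has the same $\eps$ and $\lambda$. We may therefore assume $s^{(0)}=1$ and apply Proposition~\ref{p:bootstrap}.

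Integrating $-\Delta'\ge2\lambda\Delta$ gives $\Delta^{(t)}\le\Delta^{(0)}e^{-2\lambda t}$. Since $\eps\le1/100$,
\[
\frac{\max\{a,b\}}{s}\le\frac{40}{3}\,w(t)\le me^{-\lambda t}.
\]
Hence $\A^{(t)}$, which is a scaling of $\A^{(0)}$ by Lemma~\ref{l:scaling}, is $\eta$-nearly doubly balanced for $t\ge\ln(m/\eta)/\lambda$.

Finally, $\op{L'}+\op{R'}\le e^{1/8}h$ is integrable on $[0,\infty)$. So $L$ and $R$ converge, and their limits have determinant one. The limit $\A^{(\infty)}=L^{(\infty)}\A^{(0)}R^{(\infty)}$ is thus a scaling of $\A^{(0)}$. It has $\Delta=0$, so it is doubly balanced.
\end{proof}

\subsection{Condition Number}

\begin{proof}[Proof of Corollary~\ref{c:condition}]
Normalizing the size only reparametrizes $L$ and $R$ in time, so assume $s^{(0)}=1$. Lemma~\ref{l:scaling} gives $\kappa(L)\kappa(R)\le e^{2H}$, and Proposition~\ref{p:bootstrap} bounds $H$.
\end{proof}

\subsection{Operator Capacity}

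\begin{proof}[Proof of Corollary~\ref{c:capacity}]
By homogeneity, assume $s^{(0)}=1$. The upper bound follows from the choice $X=I_n$ and the AM--GM inequality. Scaling by matrices of determinant one preserves the capacity, so $\capa(\A^{(0)})=\capa(\A^{(\infty)})$. Also,
\[
s^{(\infty)}=1-2\int_0^\infty\Delta\ge1-\frac{\Delta^{(0)}}{\lambda}\ge1-\frac{2\eps^2}{\lambda}.
\]
It remains to verify the known fact that a doubly balanced operator has capacity at least its size $s$. Given $X\succ0$, take spectral decompositions $X=\sum_jx_jv_jv_j^*$ and $\Phi(X)=\sum_iy_iu_iu_i^*$. The numbers $p_{ij}=\frac ms\,u_i^*\Phi(v_jv_j^*)u_i$ are nonnegative, with row sums $1$ and column sums $m/n$. By the weighted AM--GM inequality,
\[
\frac ms\,y_i=\sum_jp_{ij}x_j\ge\prod_jx_j^{p_{ij}} .
\]
The product over $i$ gives $m\det(\Phi(X))^{1/m}\ge s\det(X)^{1/n}$, as required.
\end{proof}

\end{document}
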